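\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\defterm}[1]{\textbf{#1}}
\newcommand{\bs}{\backslash}
\newcommand{\ov}{\overline}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Sp}{Sp}
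\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}

\title[Galois conjugation: invariants and a converse]{Galois conjugation in Shimura varieties: invariants of arbitrary points and a converse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orr proved that Galois conjugation on a Shimura variety preserves special subvarieties and the complexity of special points.
We extend this to all complex points of all mixed Shimura varieties, by showing that the adelic Mumford--Tate group is itself invariant.
We then prove the converse.
If permutations of the CM points of the moduli spaces $\cA_n$ preserve the special subvarieties of all products of these spaces, then they are induced by a single element of $\Gal(\Qbar/\bQ)$.
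A similar statement characterises conjugation on the class of all adjoint Shimura varieties.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Complexity}

Let $s$ be a special point of a pure Shimura variety, and let $\tau$ be an automorphism of $\Qbar$ fixing the reflex field.
Orr \cite{Orr} showed that $\tau(s)$ is special and has the same complexity as $s$, and also that $\tau$ permutes the special subvarieties.
The complexity is a number extracted from the Mumford--Tate group of $s$ and its position relative to the level.
These data make sense for every point, and in the mixed case too.

\begin{question}
How much of the Mumford--Tate group of an arbitrary point of a mixed Shimura variety is preserved by conjugation?
\end{question}

Let $(P,X)$ be a mixed Shimura datum and let $s=[x,g]_K$ be a complex point of $\Sh_K(P,X)$.
We define its \defterm{complexity} $\Delta(s)$ in four steps.
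\begin{enumerate}
\item Let $M=\MT(x)$, let $\ov M$ be its maximal reductive quotient, and let $C_x$ be the connected centre of $\ov M$.
\item Let $K_C$ be the intersection of $C_x(\bA_f)$ with the image of $gKg^{-1}\cap M(\bA_f)$ in $\ov M(\bA_f)$. Let $K_C^m$ be the maximal compact subgroup of $C_x(\bA_f)$.
\item Let $d_C$ be the absolute discriminant of the splitting field of $C_x$.
\item Put $\Delta(s)=\max\{d_C,\,[K_C^m:K_C]\}$.
\end{enumerate}
For a special point $C_x=M$, and we recover the definition in \cite{Orr}.

\begin{theorem}\label{invariance}
Let $(P,X)$ be a mixed Shimura datum and let $E\subset\bC$ contain its reflex field.
Fix any model over $E$ of the tower $\Sh(P,X)$ on which the Hecke operators are defined over $E$, for example the canonical model.
Let $\tau\in\Aut(\bC/E)$, let $s=[x,g]$ be any complex point of $\Sh(P,X)$, and write $\tau(s)=[x',g']$.
\begin{enumerate}[(a)]
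\item We have $g'^{-1}\MT(x')_{\bA_f}\,g'=g^{-1}\MT(x)_{\bA_f}\,g$ inside $P_{\bA_f}$.
\item Conjugation by $g'g^{-1}$ induces an isomorphism $C_x\to C_{x'}$ which is defined over~$\bQ$.
\item At every level $K$, we have $\Delta(\tau(s))=\Delta(s)$, and $\tau$ permutes the special subvarieties.
\end{enumerate}
\end{theorem}

Thus every quantity which depends only on the $K$-conjugacy class of the group in~(a) is a Galois invariant.
One cannot replace $\bA_f$ by $\bQ$, because $\MT(x)$ and $\MT(x')$ need not be isomorphic (Remark~\ref{mumford}).

\subsection*{The converse}

Let $\sigma$ be a bijection between the sets of special points of two Shimura varieties.
We say that $\sigma$ \defterm{preserves special subvarieties} if a subset is the set of special points of a special subvariety exactly when its image is such a set.

\begin{question}
Are the Galois conjugations the only symmetries of special points which preserve special subvarieties?
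\end{question}

Products have to be taken into account, since on a single curve every permutation preserves special subvarieties.
Once this is done, the answer is positive.
Write $\cA_n$ for the coarse moduli space of principally polarised abelian varieties of dimension~$n$.

\begin{theorem}\label{converse-An}
For each $n\ge1$, let $\sigma_n$ be a permutation of the set of special points of~$\cA_n$.
The following are equivalent.
\begin{enumerate}[(i)]
\item For all $n_1,\dots,n_k$, the permutation $\sigma_{n_1}\times\dots\times\sigma_{n_k}$ preserves special subvarieties of $\cA_{n_1}\times\dots\times\cA_{n_k}$.
\item There exists $\tau\in\Gal(\Qbar/\bQ)$ such that $\sigma_n(s)=\tau(s)$ for all $n$ and all special points $s\in\cA_n$.
\end{enumerate}
\end{theorem}

Condition (i) does not assume continuity, or that the $\sigma_n$ commute with Hecke correspondences or with products of abelian varieties.
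The theorem identifies the Galois group of the field generated by all CM points of the $\cA_n$ with the automorphism group of the incidence structure formed by special points and special subvarieties.
In particular, preserving special subvarieties already forces the $\sigma_n$ to preserve complexity.

There is a version for all adjoint Shimura data, including those of exceptional type.
Here conjugation may change the datum.
We write $\Sigma(G,X)$ for the set of special points of the pro-variety $\Sh(G,X)$.
Its special subvarieties are the inverse limits of special subvarieties at finite level.

\begin{theorem}\label{converse-all}
Suppose that for every pure adjoint Shimura datum $(G,X)$ we are given an adjoint Shimura datum $(G',X')$, an isomorphism $\theta_G\colon G_{\bA_f}\to G'_{\bA_f}$ and a bijection $\sigma_G\colon\Sigma(G,X)\to\Sigma(G',X')$, with $\sigma_G(s\cdot a)=\sigma_G(s)\cdot\theta_G(a)$ for all $a\in G(\bA_f)$.
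The following are equivalent.
\begin{enumerate}[(i)]
\item Every finite product of the maps $\sigma_G$ preserves special subvarieties.
\item There exists $\tau\in\Aut(\bC)$ such that every $\sigma_G$ is induced by a $\theta_G$-equivariant isomorphism $\tau\Sh(G,X)\to\Sh(G',X')$.
\end{enumerate}
\end{theorem}

We do not prove a converse for non-adjoint or mixed data.

\subsection*{Earlier work}

The proofs in \cite{Orr} rest on the conjecture of Langlands on conjugation of Shimura varieties, proved by Borovoi \cite{Bor84} and Milne \cite{Mil83}, and on the descent data of Milne and Shih \cite{MS82}.
For canonical models of pure Shimura varieties, Theorem~\ref{invariance} can also be deduced from that theory.
For moduli of abelian varieties and of $1$-motives, part~(a) follows from the theorems of Deligne \cite{Del82a} and Brylinski \cite{Bry83} on absolute Hodge classes.
Functorial properties of conjugates of mixed Shimura varieties are sketched in the appendix to \cite{Che}.

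Our proof of Theorem~\ref{invariance} uses none of these results, nor the reciprocity law.
It combines two known ideas.
The first, studying the stabiliser of a special point through its action on the tangent space, comes from the work of Borovoi and Milne.
The second, the invariance of monodromy under conjugation, was applied to Hodge loci by Klingler, Otwinowska and Urbanik \cite{KOU23}.

The closest precedent for the converse theorems is due to Daw and Zilber \cite{DZa,DZb}.
They compare the Galois action on the CM points of modular curves with the automorphism group of an adelic structure.
On finitely many Hecke orbits, the first group has finite index in the second.
In the other direction, for Hilbert modular varieties the Galois action on CM points extends to a larger ``plectic'' group \cite{Nek09,Leo}.
Our use of unitary families to obtain multiplicative relations between CM types follows Deligne \cite{Del82a,Del82b}.
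The reduction to subgroups of type $A_1$ in section~\ref{sec:adjoint} is the device of Piatetski-Shapiro and Borovoi used in \cite{Bor84,Mil83}.

\subsection*{Outline of paper}

Section~\ref{sec:prelim} fixes notation, and section~\ref{sec:complexity} proves Theorem~\ref{invariance}.
In section~\ref{sec:bijections} we show that an equivariant bijection which preserves special subvarieties also preserves their monodromy groups.
Section~\ref{sec:siegel} uses this, with class field theory, to prove the converse for Siegel pro-varieties.
Theorems \ref{converse-An} and~\ref{converse-all} are deduced in sections \ref{sec:level-one} and~\ref{sec:adjoint}.

\section{Preliminaries: mixed Shimura varieties}\label{sec:prelim}

We use mixed Shimura data $(P,X)$ in the sense of \cite[Def.~2.1]{Pin90}.
These include all the pure data of \cite{Del79}.
Let $W$ be the unipotent radical of $P$ and let $U\subset W$ be its part of weight $-2$.
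Then $X$ is homogeneous under $P(\bR)U(\bC)$, and there is an equivariant map $x\mapsto h_x\in\Hom(\mathbb S_\bC,P_\bC)$ with finite fibres.
Modulo $U$, each $h_x$ is defined over $\bR$.
Let $\mu_x$ be the Hodge cocharacter of $h_x$.
Its image $\mu^\ab$ in the torus $P^\ab=P/P^\der$ does not depend on $x$.

The \defterm{Mumford--Tate group} $\MT(x)$ is the smallest $\bQ$-subgroup through which $h_x$ factors.
If it is a torus, we call $x$ \defterm{pre-special} and the points $[x,g]$ \defterm{special}.
A superscript $+$ denotes the real identity component, or the rational points lying in it.

We need the following standard facts, for which see \cite[Ch.~1--3, 9, 11]{Pin90}, \cite[\S\S2, 4]{Pin05} and \cite[\S\S3--5]{BD}.
General facts on algebraic groups over $\bQ$ can be found in \cite{PR94}.

\begin{enumerate}[(S1)]
\item The varieties $\Sh_K(P,X)=P(\bQ)\bs X\times P(\bA_f)/K$ form a tower with limit $\Sh(P,X)$.
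The points of the limit are classes $[x,g]$, and the Hecke action is $[x,g]\cdot a=[x,ga]$.
If $[x,g]=[x_1,g_1]$, then $x_1=\gamma x$ and $g_1=\gamma gz$ with $\gamma\in P(\bQ)$ and $z$ central in $P(\bA_f)$.
For neat $K$, the map $\Sh\to\Sh_K$ is a pro-\'etale Galois covering whose group is $K$ modulo a central subgroup.

\item For neat $K$, the map $y\mapsto[y,g]_K$ is a local isomorphism.
We have $T_xX=\Lie P_\bC/F^0$.
The weights of $\mu_x$ on $\Lie P_\bC$ lie in $\{-1,0,1\}$, and $T_xX$ is identified with the part of weight $\varepsilon$, for a sign $\varepsilon$ depending only on conventions.

\item Let $H\subset P$ be a connected $\bQ$-subgroup through which $h_x$ factors.
Put $D=H(\bR)^+(U\cap H)(\bC)\,x$ and $\Gamma=H(\bQ)^+\cap gKg^{-1}$.
Then $y\mapsto[y,g]_K$ defines a finite morphism $\Gamma\bs D\to\Sh_K(P,X)$.
(After discarding compact $\bQ$-simple factors, which do not affect $D$, the group $H$ defines a subdatum.)
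The images are the \defterm{special subvarieties}, and each of them arises with $H=\MT(x)$ for some $x$.
Pre-special points are Zariski dense in $\Gamma\bs D$.
So is each $H(\bQ)^+$-orbit, by real approximation and because a holomorphic function on $(U\cap H)(\bC)$ is determined by its values at real points.

\item If $M=\MT(x)$, then $M$ is connected, its unipotent radical $M\cap W$ lies in $M^\der$, and $\ov M{}^\ad$ has no compact $\bQ$-simple factor.
Hence arithmetic subgroups of $M^\der$ are Zariski dense in $M^\der$, by the Borel density theorem.
\end{enumerate}

We regard a subgroup or homomorphism over $\bA_f$ as the family of its components over the fields $\bQ_\ell$.
It is \defterm{defined over $\bQ$} if all these components come from one object over $\bQ$.

Let $\tau\in\Aut(\bC)$.
A \defterm{$\tau$-conjugation} from $(P,X)$ to $(P',X')$ consists of an isomorphism of group schemes $\theta\colon P_{\bA_f}\to P'_{\bA_f}$ and compatible isomorphisms $\tau\Sh_K(P,X)\to\Sh_{\theta(K)}(P',X')$, subject to two conditions.
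Writing $\phi\colon\Sh(P,X)(\bC)\to\Sh(P',X')(\bC)$ for the resulting bijection, these are:
\begin{enumerate}[(C1)]
\item $\phi(s\cdot a)=\phi(s)\cdot\theta(a)$ for all $a\in P(\bA_f)$;
\item the isomorphism $P^\ab_{\bA_f}\to P'^{\,\ab}_{\bA_f}$ induced by $\theta$ is defined over $\bQ$ and takes $\tau\mu^\ab$ to $\mu'^{\,\ab}$.
\end{enumerate}
Conjugations can be composed and inverted, and a product of $\tau$-conjugations is a $\tau$-conjugation.

In the setting of Theorem~\ref{invariance}, the action of $\tau$ is a $\tau$-conjugation with $\theta=\mathrm{id}$, because $\mu^\ab$ is defined over the reflex field.
If $(G,X)$ is pure and adjoint, the theorem of Borovoi and Milne gives, for every $\tau\in\Aut(\bC)$, a $\tau$-conjugation from $(G,X)$ to some adjoint datum \cite[Thm.~II.4.2]{Mil90}.
We use this only in section~\ref{sec:adjoint}.

\section{Conjugation and complexity}\label{sec:complexity}

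Fix a $\tau$-conjugation $(\phi,\theta)$ from $(P,X)$ to $(P',X')$.
Whenever $\phi[x,g]=[x',g']$, we put
\begin{equation}\label{vartheta}
\vartheta=\Inn(g')\circ\theta\circ\Inn(g^{-1}).
\end{equation}
Then (C1) says that
\begin{equation}\label{orbit}
\phi[x,ag]=[x',\vartheta(a)g']\quad\text{for all } a\in P(\bA_f).
\end{equation}

\begin{lemma}\label{special-case}
Suppose that $h_x$ factors through a maximal $\bQ$-torus $T\subset P$.
Then $\vartheta|_T$ is defined over $\bQ$, $h_{x'}$ factors through $\vartheta(T)$, and $\mu_{x'}=\vartheta\circ\tau\mu_x$.
In particular $\MT(x')=\vartheta(\MT(x))$.
\end{lemma}

\begin{proof}
Let $\pi\colon P'\to\Ad(P')\times P'^{\,\ab}$ be the natural map, where $\Ad(P')$ is the image of the adjoint representation.
The centre of $P'$ meets $W'$ trivially, because $\Lie W'$ has negative weights.
Hence $\pi$ has finite kernel.

Each $t\in T(\bQ)^+$ fixes $x$, so $[x,tg]=[x,g]$.
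By \eqref{orbit} and (S1),
\begin{equation}\label{stabiliser}
\vartheta(t)=\gamma_tz_t,\quad\text{with } \gamma_t\in P'(\bQ),\ \gamma_tx'=x',\ z_t\text{ central}.
\end{equation}
Together with (C2), this shows that $\pi\vartheta(t)$ is a rational point.
As $T(\bQ)^+$ is Zariski dense in $T$, the map $\pi\vartheta|_T$ comes from a $\bQ$-homomorphism $f$.
Over each $\bQ_\ell$, the graph of $\vartheta|_T$ is the identity component of the $\bQ$-group $\{(t,p):f(t)=\pi(p)\}$.
So $\vartheta|_T$ is defined over $\bQ$.

The torus $\vartheta(T)$ is maximal in $P'$, and it commutes with $h_{x'}$ by \eqref{stabiliser}.
Thus $h_{x'}$ factors through it.
From now on we identify $\vartheta(T)$ with $T$.

For $t\in T(\bQ)^+$, the Hecke operator $g^{-1}tg$ sends $[y,g]$ to $[t^{-1}y,g]$.
By (S2), it acts on the tangent space at $[x,g]$ as $t^{-1}$ acts on $T_xX$.
Likewise $\theta(g^{-1}tg)$ acts on the tangent space at $[x',g']$ as $t^{-1}$ acts on $T_{x'}X'$.
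The conjugation gives a $\tau$-semilinear isomorphism between these spaces which intertwines the two actions.
So a character $\chi$ of $T$ occurs in $T_xX$ if and only if $\tau\chi$ occurs in $T_{x'}X'$.

The groups $P/W$ and $P'/W'$ have the same roots in $X^*(T)$, because $\vartheta$ is an isomorphism over $\bQ_\ell$.
For a root $\alpha$, (S2) shows that $\langle\alpha,\mu_x\rangle$ is $\varepsilon$ if $\alpha$ occurs in $T_xX$, is $-\varepsilon$ if $-\alpha$ occurs, and is $0$ otherwise.
Therefore
\[ \langle\tau\alpha,\mu_{x'}\rangle=\langle\alpha,\mu_x\rangle=\langle\tau\alpha,\tau\mu_x\rangle. \]
By (C2), $\mu_{x'}$ and $\tau\mu_x$ also agree on the characters of $P$.
These characters and the roots span $X^*(T)\otimes\bQ$, so $\mu_{x'}=\tau\mu_x$.

Since $T\cap U=1$, $h_x$ is defined over $\bR$.
So $\MT(x)$ is the subtorus generated by the Galois conjugates of $\mu_x$.
The same holds for $x'$, which gives the last assertion.
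\end{proof}

\begin{proposition}\label{general-case}
Let $x\in X$ be arbitrary, let $\phi[x,g]=[x',g']$, and put $M=\MT(x)$.
\begin{enumerate}[(a)]
\item We have $\vartheta(M_{\bA_f})=\MT(x')_{\bA_f}$.
\item There are a maximal $\bQ$-torus $T_M\subset M$ and $m\in\MT(x')(\bA_f)$ such that the restriction of $\Inn(m^{-1})\circ\vartheta$ to $T_M$ is defined over $\bQ$.
\item At every level, $\phi$ maps special subvarieties onto special subvarieties.
\end{enumerate}
\end{proposition}

\begin{proof}
By (S1), the statements do not depend on the representative $(x',g')$.
Let $D$ be the domain attached to $M$ and $x$ in (S3).
Choose a pre-special point $x_0\in D$ and tori $\MT(x_0)\subset T_M\subset T$ over $\bQ$, with $T_M$ maximal in $M$ and $T$ maximal in $P$.
Write $\phi[x_0,g]=[x_0',g_0']$, and let $\vartheta_0$ be the corresponding map \eqref{vartheta}.
By Lemma~\ref{special-case}, $\vartheta_0|_T$ is defined over $\bQ$.

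We first show that $\vartheta_0(M_{\bA_f})$ is defined over $\bQ$.
Take $K$ such that $K$ and $K'=\theta(K)$ are neat, and consider the morphism $S=\Gamma\bs D\to\Sh_K(P,X)$ of (S3).
The loop in $S$ given by $\gamma\in\Gamma$ lifts to a path in the tower from $[x_0,g]$ to $[x_0,g]\cdot g^{-1}\gamma^{-1}g$.
Hence the image in $\Ad(K)$ of the \'etale fundamental group of $S$, computed at $[x_0,g]$, is the closure of $\Ad(g^{-1}\Gamma g)$.

Now consider the conjugate morphism $\tau S\to\Sh_{K'}(P',X')$.
A loop in $\tau S$ lifts to a path in $X'$ from $x_0'$ to $\gamma'x_0'$, for some $\gamma'\in P'(\bQ)\cap g_0'K'g_0'^{-1}$.
So the image of the \'etale fundamental group of $\tau S$, computed at $[x_0',g_0']$, is the closure of $\Ad(g_0'^{-1}\Gamma'g_0')$ for some subgroup $\Gamma'\subset P'(\bQ)$.
The conjugation identifies the two \'etale fundamental groups and the two towers.
Thus $\vartheta_0$ takes the adelic closure of $\Ad(\Gamma)$ to that of $\Ad(\Gamma')$.

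Let $N$ and $N'$ be the Zariski closures of $\Ad(\Gamma)$ and $\Ad(\Gamma')$.
They are $\bQ$-groups, and we have shown that $\vartheta_0(N_{\bQ_\ell})=N'_{\bQ_\ell}$ for every $\ell$.
By (S4), $M=M^\der T_M$ and $\Ad(M^\der)\subset N\subset\Ad(M)$.
So $\Ad(M)=N\cdot\Ad(T_M)$, and its image under $\vartheta_0$ is defined over $\bQ$.
We recover $M^\der$ as the derived group of the identity component of the preimage of $\Ad(M)$ in $P$.
Hence $\vartheta_0(M^\der_{\bA_f})$ is defined over $\bQ$.
Multiplying by $\vartheta_0(T_M)$, we get $\vartheta_0(M_{\bA_f})=M'_{\bA_f}$ for a connected $\bQ$-subgroup $M'\subset P'$.

By Lemma~\ref{special-case}, $h_{x_0'}$ factors through $M'$.
Let $D'$ be the domain attached to $M'$ and $x_0'$.
The cocharacters $\mu_{x_0}$ and $\mu_{x_0'}=\vartheta_0\circ\tau\mu_{x_0}$ have the same weights, with multiplicity, on $\Lie M$ and $\Lie M'$ respectively.
Hence $\dim D'=\dim D$.
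Put
\[ Y'=\{[y,mg_0']:y\in D',\ m\in M'(\bA_f)\}. \]
By (S3) and the finiteness of class numbers of $M'$, the image of $Y'$ at any level is a finite union of special subvarieties of dimension $\dim D$.
Moreover each fibre of $Y'$ over that level is a finite union of orbits of a compact group, so it is compact.

By \eqref{orbit}, we have $\phi[\gamma x_0,g]=\phi[x_0,\gamma^{-1}g]\in Y'$ for all $\gamma\in M(\bQ)^+$.
These points are Zariski dense in the special subvariety defined by $D$ and $g$, at any level.
So $\phi$ maps this subvariety into the image of $Y'$, and onto one of its components for dimension reasons.
This proves (c).

In particular, $\phi[x,g]$ lies in the image of $Y'$ at every level.
By compactness it lies in $Y'$.
We may therefore take $x'\in D'$ and $g'=mg_0'$ with $m\in M'(\bA_f)$.
Then $\vartheta=\Inn(m)\circ\vartheta_0$ and $\MT(x')\subset M'$, so $\dim\MT(x')\le\dim\MT(x)$.
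The inverse conjugation gives the opposite inequality.
Thus $\MT(x')=M'$, which proves (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{invariance}]
Apply Proposition~\ref{general-case} with $\theta=\mathrm{id}$, so that $\vartheta=\Inn(g'g^{-1})$.
This gives (a) and the assertion on special subvarieties.
The torus $C_x$ lies in the isomorphic image of $T_M$ in $\ov M$, and inner automorphisms act trivially on $C_{x'}$.
This gives (b), so $C_x$ and $C_{x'}$ have the same splitting field.
Finally, $\vartheta$ takes $gKg^{-1}\cap\MT(x)(\bA_f)$ onto $g'Kg'^{-1}\cap\MT(x')(\bA_f)$.
It therefore matches the groups $K_C\subset K_C^m$ attached to $s$ with those attached to $\tau(s)$.
\end{proof}

\begin{remark}\label{mumford}
Let $F$ be a totally real cubic field with no non-trivial automorphism, and let $v$ be a real place of $F$.
Let $B$ be the quaternion algebra over $F$ ramified exactly at the other two real places.
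Mumford \cite{Mum69} constructed points of $\cA_4$ whose adjoint Mumford--Tate group is $\Res_{F/\bQ}\mathrm{PGL}_1(B)$.
By the formula $\mu_{x_0'}=\vartheta_0\circ\tau\mu_{x_0}$, conjugation by $\tau$ moves the non-compact place from $v$ to $\tau v$.
If $\tau v\ne v$, the two Mumford--Tate groups are not isomorphic over $\bQ$.
Compare \cite{MS10}.
\end{remark}

\section{Bijections which preserve special subvarieties}\label{sec:bijections}

From now on, $(G,X)$ is a pure adjoint Shimura datum, so that $\Sh(G,X)(\bC)=G(\bQ)\bs X\times G(\bA_f)$.
A \defterm{special subvariety} of $\Sh(G,X)$ is an inverse limit of special subvarieties of the $\Sh_K(G,X)$ with surjective transition maps.
By Proposition~\ref{general-case}, $\tau$-conjugations and their products preserve special subvarieties.
This proves (ii)$\Rightarrow$(i) in Theorems \ref{converse-An} and~\ref{converse-all}.

We need an explicit description.
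Let $N$ be the derived group of the Mumford--Tate group of a point of $X$, let $D$ be the $N(\bR)^+$-orbit of that point, and put
\begin{equation}\label{presentation}
Y=\{[y,cg]:y\in D,\ c\in\ov{N(\bQ)^+}\},
\end{equation}
where the closure is taken in $N(\bA_f)$.
If $\Gamma=N(\bQ)^+\cap gKg^{-1}$, then $\ov{N(\bQ)^+}=N(\bQ)^+\ov\Gamma$, so it is enough to let $c$ run over $\ov\Gamma$.
By (S3), each fibre of $Y\to\Sh_K$ is a finite union of orbits of the compact group $\Pi=g^{-1}\ov\Gamma g$.
Hence $Y$ is the inverse limit of its images, and is a special subvariety.

All special subvarieties have this form.
Indeed, by compactness, $K$ acts transitively on those with a given image at level $K$.
Moreover, if $(x,g)$ represents any point of $Y$, then we can write $Y$ as in \eqref{presentation} with this $g$ and with $x\in D$.
We then call $N$ the \defterm{monodromy group} of $Y$ at $(x,g)$.
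It is normalised by $h_x$.

\begin{lemma}\label{monodromy}
Let $\theta\colon G_{\bA_f}\to G'_{\bA_f}$ be an isomorphism and let $\sigma\colon\Sigma(G,X)\to\Sigma(G',X')$ be a $\theta$-equivariant bijection.
Suppose that $\sigma$ maps the special points of a special subvariety $Y$ onto those of a special subvariety $Y'$.
Let $s=[x,g]\in Y$ be special, let $\sigma(s)=[x',g']$, and define $\vartheta$ by \eqref{vartheta}.
Then the monodromy groups at $(x,g)$ and $(x',g')$ satisfy $\vartheta(N_{\bA_f})=N'_{\bA_f}$.
\end{lemma}

\begin{proof}
Fix $K$ and let $R=\{k\in K:s\cdot k\in Y\}$.
Then $R$ contains $\Pi$.
The stabiliser of $s$ in $K$ is finite, so the description of the fibres shows that $R$ is a finite union of cosets of $\Pi$.
Define $R'$ and $\Pi'$ in the same way for $\sigma(s)$, $Y'$ and $\theta(K)$.
The hypotheses give $\theta(R)=R'$, so $\theta(\Pi)$ and $\Pi'$ are commensurable.
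Project to $G'(\bQ_\ell)$ and take Zariski closures.
By (S4) these are the connected groups $\theta(g^{-1}Ng)_{\bQ_\ell}$ and $(g'^{-1}N'g')_{\bQ_\ell}$, which are therefore equal.
\end{proof}

\section{The converse for Siegel pro-varieties}\label{sec:siegel}

Let $G_n=\mathrm{PGSp}_{2n}$, let $\cH_n$ be the Siegel upper half-space, and put $\Sigma_n=\Sigma(G_n,\cH_n^\pm)$.

\begin{proposition}\label{siegel}
For each $n\geq1$, let $\sigma_n$ be a $G_n(\bA_f)$-equivariant permutation of $\Sigma_n$.
Suppose that all finite products of the $\sigma_n$ preserve special subvarieties.
Then some $\tau\in\Gal(\Qbar/\bQ)$ induces every $\sigma_n$.
\end{proposition}

In this section $V$ denotes a polarised rational Hodge structure which is the first homology of a CM abelian variety, and $V_f=V\otimes\bA_f$.
The groups $\Hom$ and $\End$ consist of Hodge morphisms.
A point of $\Sigma_n$ is a pair $(V,\eta)$, where $\eta\colon\bA_f^{2n}\to V_f$ is a symplectic similitude, taken up to Hodge similitudes and up to $\bA_f^\times$.

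By equivariance, for each $V$ there are $V'$ and a similitude $\xi\colon V_f\to V'_f$ such that $\sigma_n(V,\eta)=(V',\xi\eta)$ for all $\eta$.
We call $(V',\xi)$ a \defterm{transform} of $V$.
It is unique up to Hodge similitudes and $\bA_f^\times$.
The map $\vartheta$ of Lemma~\ref{monodromy} is conjugation by $\xi$.
For the action of $\tau\in\Gal(\Qbar/\bQ)$, a transform of $H_1(A)$ is $H_1(\tau A)$ together with the map $\xi^\tau$ induced by $\tau$ on torsion points.

\begin{lemma}\label{functor}
Fix $V_0$ of dimension $2$ and a transform $(V_0',\xi_0)$.
One can choose a transform $(V',\xi_V)$ of every $V$ so that the following hold.
\begin{enumerate}[(a)]
\item For all $V_1,\dots,V_k$, the map $\xi_{V_1}\oplus\dots\oplus\xi_{V_k}\oplus\xi_0$ is a transform of the orthogonal sum $V_1\oplus\dots\oplus V_k\oplus V_0$, for a suitable polarisation of its target.
\item For all $V_1,V_2$, we have $\xi_{V_2}\Hom(V_1,V_2)\,\xi_{V_1}^{-1}=\Hom(V_1',V_2')$.
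\item All the $\xi_V$ have the same multiplier modulo $\bQ_{>0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that every transform satisfies
\begin{equation}\label{end}
\xi\End(V)\,\xi^{-1}=\End(V').
\end{equation}
The points $(V,\eta)$ and $(V',\xi\eta)$ have the same stabiliser in $G_n(\bA_f)$.
So for each Hodge isometry $\gamma$ of $V$, we have $\xi\gamma\xi^{-1}=z\gamma'$ with $\gamma'\in\End(V')$ and $z\in\bA_f^\times$.
If $\gamma$ has non-zero trace, then $z$ is rational.
Now $\End(V)$ is a product of matrix algebras over CM fields, with an involution of the second kind.
Its unitary group is connected and spans it, and the rational points of non-zero trace are Zariski dense in that group.
This gives one inclusion in \eqref{end}, and the other is symmetric.

Next let $i\colon V_1\to V$ be the inclusion of a non-zero orthogonal summand, and let $(V_1',\xi_1)$ and $(V',\xi)$ be any transforms.
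Vary the Hodge structure on $V_1$, keeping its complement fixed.
The pairs $(V_1,V)$ then sweep out a special subvariety in a product of two Siegel pro-varieties.
Its monodromy group is the image of
\[ \{(d,d\oplus1):d\in\Sp(V_1)\}. \]
By Lemma~\ref{monodromy}, the conjugate of this group by $(\xi_1,\xi)$ is a $\bQ$-subgroup of $\Sp(V_1')\times\Sp(V')$, normalised by the Hodge structure.
The linear maps $V_1'\to V'$ which are equivariant for this subgroup form a line, spanned over each $\bQ_\ell$ by $\xi i\xi_1^{-1}$.
This line is a Hodge substructure of weight $0$, so it is spanned by a Hodge morphism $j$.
Thus $\xi i\xi_1^{-1}=zj$, and $z\in\bA_f^\times$ because the left side is a split injection.

Write $z(V_1,V)$ for the class of $z$ in $\bA_f^\times/\bQ^\times$.
It depends on the two transforms, and it is multiplicative in chains of summands.
Given $V$, scale an auxiliary transform of $V\oplus V_0$ so that $z(V_0,V\oplus V_0)=1$.
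Then scale $\xi_V$ so that $z(V,V\oplus V_0)=1$.

For $\tilde V=V_1\oplus\dots\oplus V_k\oplus V_0$, take a transform with $z(V_0,\tilde V)=1$.
Multiplicativity gives $z(V_i\oplus V_0,\tilde V)=1$ and then $z(V_i,\tilde V)=1$.
This proves (a).
Part (b) follows from \eqref{end} for $V_1\oplus V_2\oplus V_0$.
Part (c) holds because $\xi_V\oplus\xi_0$ is a similitude for a polarisation of $V'\oplus V_0'$, and this polarisation restricts to positive multiples of the given ones.
\end{proof}

Let $L\subset\bC$ be a CM field which is Galois over $\bQ$, with complex conjugation $\iota$ and maximal real subfield $L_0$.
For a CM type $\Phi\subset\Gal(L/\bQ)$, let $V_\Phi$ be $L$ with the Hodge structure of type $\Phi$.
Its $L$-compatible polarisations are the forms $\mathrm{Tr}(\lambda v\bar w)$, where $\bar\lambda=-\lambda$ and the imaginary parts of the $\rho(\lambda)$, for $\rho\in\Phi$, have a fixed sign.

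By Lemma~\ref{functor}(b), $L$ acts on $V_\Phi'$ in such a way that $\xi_{V_\Phi}$ is $L$-linear.
Choosing a basis identifies $V'_\Phi$ with $V_{\Phi'}$ for a CM type $\Phi'$, and $\xi_{V_\Phi}$ with an id\`ele.
We get a class
\[ t(\Phi)\in\bA_{L,f}^\times/L^\times. \]
Again by (b), $\Phi'$ and $t(\Phi)$ do not depend on the polarisation.
Applying (b) to the isomorphisms $\rho\colon V_{\Phi\rho}\to V_{\Phi}$ gives
\begin{equation}\label{equivariance}
(\Phi\rho)'=\Phi'\rho,\qquad t(\Phi\rho)=\rho^{-1}t(\Phi)\qquad\text{for all }\rho\in\Gal(L/\bQ).
\end{equation}
We identify CM types with their characteristic functions.

\begin{lemma}\label{parallelogram}
If $\Phi_1+\Phi_2=\Phi_3+\Phi_4$, then $\Phi_1'+\Phi_2'=\Phi_3'+\Phi_4'$ and $t(\Phi_1)t(\Phi_2)=t(\Phi_3)t(\Phi_4)$.
\end{lemma}

\begin{proof}
We may assume that $\Phi_1\ne\Phi_2$.
Choose $\lambda_i$ polarising $V_{\Phi_i}$ for $i=1,2,3$.
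A comparison of signs shows that $\lambda_4=\lambda_1\lambda_2/\lambda_3$ polarises $V_{\Phi_4}$.
The skew-Hermitian forms $\langle\lambda_1,\lambda_2\rangle$ and $\langle\lambda_3,\lambda_4\rangle$ have the same determinant and the same signatures.
By Landherr's theorem they are isometric.
So there is an isometry of rational symplectic spaces
\[ e\colon V_{\Phi_3}\oplus V_{\Phi_4}\oplus V_0\to V=V_{\Phi_1}\oplus V_{\Phi_2}\oplus V_0 \]
which is the sum of an $L$-linear map and the identity of $V_0$.

Let $x$ be the given Hodge structure on $V$, and let $y$ be the one transported by $e$.
Let $N$ be the special unitary group of $\langle\lambda_1,\lambda_2\rangle$, viewed over $\bQ$ and acting trivially on $V_0$.
The polarised $L$-linear complex structures on $L^2\otimes\bR$ form one $N(\bR)^+$-orbit, so $y\in N(\bR)^+x$.
The group $N$ is almost $\bQ$-simple, and it is non-compact since $\Phi_1\ne\Phi_2$.
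It embeds in $\mathrm{PGSp}(V)$.
Thus $[x,1]$ and $[y,1]$ lie on a special subvariety with monodromy group $N$.

Let $t_i$ represent $t(\Phi_i)$.
By Lemma~\ref{functor}(a), $\xi=t_1\oplus t_2\oplus\xi_0$ is a transform of $(V,x)$.
Call its target $(V',x')$.
By Lemma~\ref{monodromy}, $N'=\xi N\xi^{-1}$ is defined over $\bQ$.
It acts trivially on $V_0'$, and $L$-linearly with determinant $1$ on the complement.
By \eqref{presentation}, $(V,y)$ has a transform $((V',y'),c\xi)$ with $y'\in N'(\bR)^+x'$ and $c\in N'(\bA_f)$.

By the uniqueness of transforms,
\[ c\,\xi\,e=z\,j\circ(t_3\oplus t_4\oplus\xi_0) \]
for some $z\in\bA_f^\times$ and some Hodge isomorphism $j\colon V_{\Phi_3'}\oplus V_{\Phi_4'}\oplus V_0'\to(V',y')$.
Restricting to $V_0$ shows that $z$ is rational.
The equation also shows that $j$ restricts to an $L$-linear isomorphism between the complements of $V_0'$.
The multiplicities with which $L$ acts on the $(-1,0)$-part are the same for $y'$ as for $x'$, which gives the first assertion.
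Taking determinants over $L$ gives the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{siegel}]
Fix $L$ as above.
We will find an element of $\Gal(\Qbar/\bQ)$ which agrees with the $\sigma_n$ on all points $(V,\eta)$ such that the simple factors of $V$ have CM by subfields of $L$.
This is enough.
The set of such elements is closed and shrinks as $L$ grows, so by compactness one element works for all $L$.

For $\rho\in\Phi$, let $\Phi^\rho$ be the CM type obtained by replacing $\rho$ with $\iota\rho$.
By Lemma~\ref{parallelogram}, the quantities
\[ d(\rho)=\Phi'-(\Phi^\rho)',\qquad a(\rho)=t(\Phi)/t(\Phi^\rho) \]
do not depend on the choice of $\Phi$ containing $\rho$.
By \eqref{equivariance}, $d(\rho)$ is the right translate of $d(1)$ by $\rho$, and $a(\rho)=\rho^{-1}a(1)$.

The function $d(1)$ is not zero.
Otherwise $\Phi'$ would be independent of $\Phi$, contradicting $(\Phi\iota)'=\Phi'\iota$.
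If $\rho_2\notin\{\rho_1,\iota\rho_1\}$, then $d(\rho_1)$ and $d(\rho_2)$ have disjoint supports.
Otherwise, by changing $\Phi$ at $\rho_1$ and $\rho_2$, we could make $\Phi'$ take three different values at one point.
We thus have $[L:\bQ]/2$ disjoint non-empty $\iota$-stable supports, so each consists of two elements.

Let $\tau$ be the element at which $d(1)$ takes the value $1$.
For $\rho\in\Phi$, the function $d(\rho)$ takes the value $1$ at $\tau\rho$, so $\tau\rho\in\Phi'$.
Hence $\Phi'=\tau\Phi$ for every $\Phi$.
Any extension of $\tau$ to $\Qbar$ has the same effect on CM types.
After composing the $\sigma_n$ with its inverse, we may assume that $\Phi'=\Phi$ for every CM type $\Phi$ of $L$.

Let $u\in\bA_f^\times$ represent the common multiplier in Lemma~\ref{functor}(c), and let $t$ represent $t(\Phi)$.
Then $t\bar t\lambda'=u\lambda$, where $\lambda$ and $\lambda'$ both polarise $V_\Phi$.
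So $t\bar t/u$ is a totally positive element of $L_0$.
Consequently, if $a$ represents $a(1)$, then $a\bar a$ is a totally positive element of $L_0$.
It is thus a local norm from $L$ at every place.
By the Hasse norm theorem, we can choose $a$ with $a\bar a=1$.
By Hilbert's Theorem~90 for id\`eles, $a=c/\bar c$ for some $c\in\bA_{L,f}^\times$.

Consider the reflex norms
\[ r(\Phi)=\prod_{\rho\in\Phi}\rho^{-1}(c). \]
The quotient $r(\Phi)/r(\Phi^\rho)$ represents $a(\rho)$, so the class $t(\Phi)/r(\Phi)$ does not depend on $\Phi$.
By \eqref{equivariance}, this class is invariant under $\Gal(L/\bQ)$.
By Hilbert's Theorem~90 for $L^\times$, it is represented by some $z\in\bA_f^\times$.

Let $\tau_c\in\Gal(\Qbar/L)$ lift the Artin symbol of $c$.
With the normalisation of \cite[Thm.~11.2]{Mil05}, the main theorem of complex multiplication says the following.
For $A$ of type $(L,\Phi)$, the map $V_f(A)\to V_f(\tau_cA)$ induced by $\tau_c$ is multiplication by $r(\Phi)$ followed by an $L$-linear quasi-isogeny.
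Hence $z\,\xi_V^{\tau_c}\circ\xi_V^{-1}$ is an isomorphism of rational Hodge structures for each $V=V_\Phi$.
By Lemma~\ref{functor}(b), the same holds whenever $V$ is a direct summand of a sum of structures $V_\Phi$.
This covers all the $V$ under consideration.
The isomorphism is a similitude, so $\sigma_n(V,\eta)=\tau_c(V,\eta)$.
\end{proof}

\section{The converse at level one}\label{sec:level-one}

To prove Theorem~\ref{converse-An}, we reconstruct the Hecke action from special subvarieties.
Fix $n$ and write $G=G_n$ and $K=G(\hat{\mathbb Z})$, so that $\cA_n=\Sh_K(G,\cH_n^\pm)$.
Let $B=G(\bA_f)/K$.
This is the countable set of homothety classes of lattices in $\bQ^{2n}$ which are self-dual up to a scalar.
The group $G(\bQ)^+$ acts transitively on it.

For non-empty $F\subset B$, define
\[ p_F\colon\Sh(G,\cH_n^\pm)\to\cA_n^F,\qquad p_F[x,g]=\bigl([x,gb]_K\bigr)_{b\in F}. \]
If $F$ is finite, then $p_F$ factors through a finite morphism on $\Sh_{K_F}$, where $K_F$ is the pointwise stabiliser of $F$.
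In particular its fibres are compact.
Under this finite morphism, images and components of preimages of special subvarieties are special.
The compact open subgroups $K_F$ have trivial intersection, so they form a neighbourhood basis of $1$.

\begin{lemma}\label{injective}
The map $p_B$ is injective on $\Sigma_n$.
\end{lemma}

\begin{proof}
Two points with the same image lie in one Hecke orbit.
Write them as $(V,\eta)$ and $(V,\xi\eta)$, and let $I$ be the countable group of Hodge similitudes of $V$.
The hypothesis says that $\xi\Lambda\in I\Lambda$ for every lattice $\Lambda\subset V$ which is self-dual up to a scalar.
We must show that $\xi\in\bA_f^\times I$.

The centre of $\End(V)$ is a product of CM fields.
Choose an invertible element $e$ in it with $\bar e=-e$.
Over $\Qbar$, the space $V$ is an orthogonal sum of planes, on each of which $e$ has two opposite non-zero eigenvalues.
Hence the condition $\cL\cap e\cL=0$ defines a non-empty Zariski open subset $\Omega$ of the variety of Lagrangian subspaces $\cL\subset V$.

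Let $S$ be a finite non-empty set of primes.
For each $p\in S$, choose a Lagrangian $\cL_p$ such that $\cL_p$ and $\xi_p\cL_p$ both lie in $\Omega(\bQ_p)$.
Starting from a self-dual lattice $\Lambda$, define lattices $\Lambda_k$ by
\[ \Lambda_{k,p}=(\Lambda_p\cap\cL_p)+p^k\Lambda_p\quad(p\in S),\qquad\Lambda_{k,p}=\Lambda_p\quad(p\notin S). \]
They are self-dual up to a scalar, so $\xi\Lambda_k=\gamma_k\Lambda_k$ for some $\gamma_k\in I$.
Since $\gamma_k$ commutes with $e$,
\[ \gamma_k(\Lambda_k+e\Lambda_k)=\xi\Lambda_k+e\xi\Lambda_k. \]

The sequences $\Lambda_k+e\Lambda_k$ and $\xi\Lambda_k+e\xi\Lambda_k$ are decreasing.
By the choice of the $\cL_p$, all their terms contain a fixed lattice.
So both are eventually constant.
Only finitely many elements of $I$ take one given lattice to another, because a polarised integral Hodge structure has a finite automorphism group.
Hence some $\gamma\in I$ equals $\gamma_k$ for infinitely many $k$.
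Intersecting the $p$-adic lattices over these $k$ gives
\begin{equation}\label{lagrangians}
\gamma\cL_p=\xi_p\cL_p\quad\text{for all }p\in S.
\end{equation}

The permitted tuples $(\cL_p)_{p\in S}$ form a non-empty open subset of a compact space.
We have covered it by the countably many closed sets \eqref{lagrangians}.
By Baire's theorem, one of these has an interior point.
For the corresponding $\gamma$ and each $p\in S$, the element $\gamma^{-1}\xi_p$ fixes a Zariski dense set of Lagrangians, so it is a scalar.
The class of $\gamma$ modulo scalars cannot change when $S$ is enlarged, and the lemma follows.
\end{proof}

Now assume condition (i) of Theorem~\ref{converse-An}.
We write $\sigma$ for any product of the $\sigma_n$, and also for the permutation it induces on special subvarieties.

\begin{lemma}\label{lift}
For every $s\in\Sigma_n$, there exists $s'\in\Sigma_n$ with $p_B(s')=\sigma(p_B(s))$.
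\end{lemma}

\begin{proof}
For $\bb\in B^k$, let $Z(\bb)\subset\cA_n^k$ be the image of $\cH_n$ under $x\mapsto([x,b_i]_K)_i$.
This is a special subvariety which projects onto each factor with finite fibres.

Conversely, let $Z$ be a special subvariety with this property.
Its generic Mumford--Tate group surjects onto each factor of $G^k$, so it is isomorphic to a power of the simple group $G$.
Since $\dim Z=\dim\cA_n$, it is isomorphic to $G$.
All automorphisms of $G$ are inner, so $Z$ is the image of $\{(\gamma_ix)_i:x\in\cH_n\}$ for some $\gamma_i\in G(\bQ)^+$.
Thus $Z$ has the form $Z(\bb)$.
A Hodge generic point of $\cH_n$ has trivial stabiliser in $G(\bQ)$, so $Z(\bb)=Z(\bc)$ if and only if $\bc\in G(\bQ)^+\bb$.

The property of projecting onto a factor with finite fibres can be tested on special points.
Indeed, the non-empty fibres all have the same dimension, and the fibres over special points are finite unions of special subvarieties.
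Hence $\sigma$ permutes the $Z(\bb)$, that is, it permutes the set $G(\bQ)^+\bs B^k$.
These permutations are compatible with coordinate projections and with equalities between coordinates.

It follows that, if $\sigma Z(\bb)=Z(\bc)$ and $b\in B$, then there exists $c\in B$ with $\sigma Z(\bb,b)=Z(\bc,c)$.
In the same way, given $c$ we can find $b$.
Alternating these two steps along an enumeration of $B$, we obtain a permutation $\beta$ of $B$ such that
\[ \sigma Z(\bb)=Z(\beta\bb)\quad\text{for all }k\text{ and all }\bb\in B^k. \]

We claim that $\beta$ comes from $G(\bA_f)$.
Let $J$ be the closure of $G(\bQ)^+$ in $G(\bA_f)$.
The $K_F$ are compact and form a neighbourhood basis.
So $J$ is the group of all permutations of $B$ which preserve every $G(\bQ)^+$-orbit in every $B^k$, with the topology of pointwise convergence.
Therefore conjugation by $\beta$ is a topological automorphism of $J$.

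By strong approximation, $J$ contains the groups $J_p=\Sp_{2n}(\bQ_p)/\{\pm1\}$.
Each $J_p$ is simple and has trivial centraliser in $G(\bQ_p)$, so the $J_p$ are the minimal normal subgroups of $J$.
Among them, only $J_p$ has an open pro-$p$ subgroup.
Hence $\beta$ normalises each $J_p$.
A continuous automorphism of $J_p$ is analytic and is determined by its differential, and the automorphism group of $\mathfrak{sp}_{2n}(\bQ_p)$ is $G(\bQ_p)$.
So $\beta$ acts on $J_p$ as conjugation by some $a_p\in G(\bQ_p)$.

A lattice class in $G(\bQ_p)/K_p$ is determined by its stabiliser in $J_p$.
Hence $\beta(b)_p=a_pb_p$ for all $b\in B$.
In particular $a_p\in K_p$ for almost all $p$.
Thus $a=(a_p)$ lies in $G(\bA_f)$ and $\beta(b)=ab$, proving the claim.

Write $s=[x,g]$ with $x\in\cH_n$.
For finite $F$, we have $p_F(s)\in Z(gF)$, so $\sigma(p_F(s))\in Z(agF)$.
This lies in the image of $p_F$.
The sets $p_F^{-1}(\sigma(p_F(s)))$ are therefore non-empty and compact.
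They consist of special points and decrease as $F$ grows.
Take $s'$ in their intersection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse-An}]
Assume (i).
By Lemmas \ref{injective} and~\ref{lift}, there is a unique map $\tilde\sigma_n\colon\Sigma_n\to\Sigma_n$ with $p_B\circ\tilde\sigma_n=\sigma\circ p_B$.
It is bijective, by the same construction for $\sigma^{-1}$.
It is equivariant, because the Hecke action permutes the coordinates of $p_B$.
By Proposition~\ref{siegel}, it remains to check that each finite product $\tilde\sigma$ of these maps preserves special subvarieties.

Let $Y$ be a special subvariety of a product of Siegel pro-varieties.
Let $F$ now denote a choice of a finite non-empty set for each factor, with $p_F$ and $K_F$ the corresponding products.
The special points of $\sigma(p_F(Y))$ lie in the image of $p_F$, which is closed.
So $\sigma(p_F(Y))$ is itself contained in that image.
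The special subvarieties at level $K_F$ which map onto it form a finite non-empty set, and these sets form an inverse system.
Hence there is a special subvariety $Y'$ with $p_F(Y')=\sigma(p_F(Y))$ for all $F$.

By compactness and Lemma~\ref{injective}, a special point $s$ lies in $Y$ if and only if $p_F(s)\in p_F(Y)$ for all $F$.
The same holds for $Y'$.
Thus $s\in Y$ if and only if $\tilde\sigma(s)\in Y'$.
The argument applies equally to $\tilde\sigma^{-1}$.
\end{proof}

\section{The converse for adjoint Shimura varieties}\label{sec:adjoint}

Assume condition (i) of Theorem~\ref{converse-all}.
The group $G_n'$ is a form of $G_n$ which is split at every finite place.
It is also split over $\bR$, because the split form is the only non-compact real form of type $C_n$ which is Hermitian.
By the Hasse principle for adjoint groups, we may identify $G_n'$ with $G_n$.
Its domain is then $\cH_n^\pm$, and $\theta_{G_n}$ is inner.
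Composing $\sigma_{G_n}$ with a Hecke operator, which affects neither (i) nor (ii), we may assume that $\theta_{G_n}=\mathrm{id}$.

By Proposition~\ref{siegel}, the maps $\sigma_{G_n}$ are induced by some $\tau\in\Aut(\bC)$.
Compose every $\sigma_G$ with a $\tau^{-1}$-conjugation, using the model over $\bQ$ for $G_n$ and the theorem of Borovoi and Milne for the other data.
Condition (i) still holds, and now every $\sigma_{G_n}$ is the identity.
We must prove (ii) with $\tau=1$.

For a pre-special point $x\in X$, write $\sigma_G[x,1]=[x',g_x']$ and $\vartheta_x=\Inn(g_x')\circ\theta_G$.
The points $x$ and $x'$ define Hodge structures on $\Lie G$ and $\Lie G'$.
Call a Hodge substructure $\mathfrak v\subset\Lie G$ \defterm{good} at $x$ if the restriction of $d\vartheta_x$ to $\mathfrak v$ is a morphism of rational Hodge structures $\mathfrak v\to\Lie G'$.
Sums and brackets of good substructures are good.
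For the Siegel data, every substructure is good.

\begin{lemma}\label{transfer}
Let $i$ and $\tilde\imath$ be morphisms from a Shimura datum $(H,X_H)$ to adjoint data $(G,X)$ and $(\tilde G,\tilde X)$.
Suppose that both are injective on $\mathfrak n=\Lie H^\der$, and let $y\in X_H$ be pre-special.
Then $i(\mathfrak n)$ is good at $i(y)$ if and only if $\tilde\imath(\mathfrak n)$ is good at $\tilde\imath(y)$.
\end{lemma}

\begin{proof}
The component of $X_H$ containing $y$ defines a special subvariety of the product, with monodromy group $(i,\tilde\imath)(H^\der)$.
By Lemma~\ref{monodromy}, the map
\[ \kappa=(d\vartheta_{i(y)}\circ i,\ d\vartheta_{\tilde\imath(y)}\circ\tilde\imath) \]
takes $\mathfrak n\otimes\bA_f$ onto $\mathfrak n'\otimes\bA_f$, for a Hodge substructure $\mathfrak n'\subset\Lie G'\oplus\Lie\tilde G'$.
Both projections are injective Hodge morphisms on $\mathfrak n'$.
So each of the two conditions says that $\kappa$ is a morphism of rational Hodge structures $\mathfrak n\to\mathfrak n'$.
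\end{proof}

\begin{lemma}\label{all-good}
For every adjoint datum $(G,X)$ and every pre-special point $x\in X$, the whole of $\Lie G$ is good at $x$.
\end{lemma}

\begin{proof}
First let $(H,X_H)$ be a subdatum containing $x$, with $H^\ad$ being $\bQ$-simple of type $A_1$.
By \cite[Prop.~2.3.10]{Del79}, some subdatum $(H_1,X_1)$ of $(\mathrm{GSp}_{2n},\cH_n^\pm)$ has the same adjoint datum as $(H,X_H)$.
By real approximation, we can change the identification by an element of $H^\ad(\bQ)$ so that some $x_1\in X_1$ has the same adjoint image as $x$.
The identity component of $H\times_{H^\ad}H_1$, with the conjugacy class of the pre-special point $(x,x_1)$, is a Shimura datum.
It maps to both $G$ and $G_n$.
By Lemma~\ref{transfer}, $\Lie H^\der$ is good at $x$.

Now assume $G\neq1$, and let $T\subset G$ be a maximal $\bQ$-torus through which $h_x$ factors.
Since $T(\bR)$ is compact, complex conjugation acts as $-1$ on $X^*(T)$.
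So the splitting field $L$ of $T$ is a CM field.
Let $L_0$ be its maximal real subfield.
The group $\tilde G=\Res_{L_0/\bQ}G_{L_0}$, with the conjugacy class of $x$ under the diagonal embedding, is an adjoint Shimura datum.

For each root $\alpha$ of $(G_L,T_L)$, the torus $T$ and the root groups of $\pm\alpha$ generate a subgroup $H_\alpha$ defined over $L_0$.
Let $R$ be the set of roots having a Galois conjugate which pairs non-trivially with $\mu_x$.
For $\alpha\in R$, the group $H_\alpha^\ad$ is non-compact at some real place of $L_0$.
So $\Res_{L_0/\bQ}H_\alpha$ defines a subdatum of $\tilde G$ of type $A_1$ containing $x$.
By the first paragraph, applied to $\tilde G$, the subalgebra $\Lie H_\alpha^\der\subset\Lie\tilde G$ is good.

These $L_0$-subalgebras generate $\Lie\tilde G=\Lie G_{L_0}$.
Indeed, a simple factor of $\Lie G_L$ on which $\mu_x$ acts non-trivially is generated by the root spaces of non-zero weight.
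Every simple factor is a Galois conjugate of such a factor, and $R$ is Galois stable.
Hence $\Lie\tilde G$ is good at $x$.
Finally, apply Lemma~\ref{transfer} to the identity of $G$ and the embedding $G\to\tilde G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse-all}]
The groups $G$ and $G'$ are adjoint.
So Lemma~\ref{all-good} shows that $\vartheta_x$ is defined over $\bQ$ and takes $x$ to $x'$.
It is therefore an isomorphism of Shimura data, and
\[ \phi_x[y,b]=[\vartheta_x(y),\,\vartheta_x(b)g_x'] \]
defines a $\theta_G$-equivariant isomorphism $\Sh(G,X)\to\Sh(G',X')$.
It agrees with $\sigma_G$ on the Hecke orbit of $[x,1]$.

If $x_1$ is another pre-special point, then $\vartheta_{x_1}\vartheta_x^{-1}=\Inn(g'_{x_1}g_x'^{-1})$ is defined over $\bQ$.
Since $G'$ is adjoint, $g'_{x_1}g_x'^{-1}$ lies in $G'(\bQ)$, and so $\phi_{x_1}=\phi_x$.
Thus a single isomorphism agrees with $\sigma_G$ on all special points.
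\end{proof}

\begin{thebibliography}{KOU23}

\bibitem[BD]{BD} F. Barroero and G. A. Dill, \emph{Distinguished categories and the Zilber--Pink conjecture}, arXiv:2103.07422.

\bibitem[Bor84]{Bor84} M. Borovoi, \emph{Langlands' conjecture concerning conjugation of connected Shimura varieties}, Selecta Math. Soviet. \textbf{3} (1983/84), 3--39.

\bibitem[Bry83]{Bry83} J.-L. Brylinski, \emph{``1-motifs'' et formes automorphes}, Publ. Math. Univ. Paris VII \textbf{15} (1983), 43--106.

\bibitem[Che]{Che} K. Chen, \emph{On special subvarieties of Kuga varieties II}, arXiv:1112.2634.

\bibitem[Del79]{Del79} P. Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. \textbf{33}, part 2 (1979), 247--289.

\bibitem[Del82a]{Del82a} P. Deligne, \emph{Hodge cycles on abelian varieties}, in Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. \textbf{900}, Springer, 1982.

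\bibitem[Del82b]{Del82b} P. Deligne, \emph{Motifs et groupes de Taniyama}, in Lecture Notes in Math. \textbf{900}, Springer, 1982.

\bibitem[DZa]{DZa} C. Daw and B. Zilber, \emph{Canonical models of modular curves and the Galois action on CM-points}, arXiv:2106.06387.

\bibitem[DZb]{DZb} C. Daw and B. Zilber, \emph{Modular curves and their pseudo-analytic cover}, arXiv:2107.11110.

\bibitem[KOU23]{KOU23} B. Klingler, A. Otwinowska and D. Urbanik, \emph{On the fields of definition of Hodge loci}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023).

\bibitem[Leo]{Leo} M. Leonhardt, \emph{Plectic Galois action on CM points and connected components of Hilbert modular varieties}, arXiv:2001.11097.

\bibitem[Mil83]{Mil83} J. S. Milne, \emph{The action of an automorphism of $\bC$ on a Shimura variety and its special points}, in Arithmetic and geometry I, Progr. Math. \textbf{35}, Birkh\"auser, 1983, 239--265.

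\bibitem[Mil90]{Mil90} J. S. Milne, \emph{Canonical models of (mixed) Shimura varieties and automorphic vector bundles}, in Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990, 283--414.

\bibitem[Mil05]{Mil05} J. S. Milne, \emph{Introduction to Shimura varieties}, Clay Math. Proc. \textbf{4} (2005), 265--378.

\bibitem[MS82]{MS82} J. S. Milne and K.-y. Shih, \emph{Conjugates of Shimura varieties}, in Lecture Notes in Math. \textbf{900}, Springer, 1982.

\bibitem[MS10]{MS10} J. S. Milne and J. Suh, \emph{Nonhomeomorphic conjugates of connected Shimura varieties}, Amer. J. Math. \textbf{132} (2010), 731--750.

\bibitem[Mum69]{Mum69} D. Mumford, \emph{A note of Shimura's paper ``Discontinuous groups and abelian varieties''}, Math. Ann. \textbf{181} (1969), 345--351.

\bibitem[Nek09]{Nek09} J. Nekov\'a\v{r}, \emph{Hidden symmetries in the theory of complex multiplication}, in Algebra, arithmetic, and geometry II, Progr. Math. \textbf{270}, Birkh\"auser, 2009.

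\bibitem[Orr]{Orr} M. Orr, \emph{Galois conjugates of special points and special subvarieties in Shimura varieties}, arXiv:1812.06819.

\bibitem[Pin90]{Pin90} R. Pink, \emph{Arithmetical compactification of mixed Shimura varieties}, Bonner Math. Schriften \textbf{209}, 1990.

\bibitem[Pin05]{Pin05} R. Pink, \emph{A combination of the conjectures of Mordell--Lang and Andr\'e--Oort}, in Geometric methods in algebra and number theory, Progr. Math. \textbf{235}, Birkh\"auser, 2005, 251--282.

\bibitem[PR94]{PR94} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\end{thebibliography}

\end{document}
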